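\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\newcommand{\se}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\ul}{\underline}
\newcommand{\pv}{\vee}
\newcommand{\fhi}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Symf}{\Sym_\mathrm{f}}

\title{Finite approximations of two groups glued at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gheysens and Monod proved that the group $G\pv H$, obtained by gluing two residually finite groups at their neutral elements, is locally embeddable into finite groups. We give a short proof which consists in moving a transversal along a word. It needs no information on the structure of $G\pv H$, and it applies to any family of residually finite pointed actions.
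\end{abstract}
\maketitle

\section{Introduction}

Let two groups $G$ and $H$ act on copies $\ul G$ and $\ul H$ of themselves by left translation, and arrange these two sets so that their only common point is the neutral element $\ul e$. Extend each action to $\ul G\cup\ul H$ by fixing all the other points. The permutations thus obtained generate a group $G\pv H$, studied by Gheysens and Monod in~\cite{GM}. It is also an instance of the \emph{rooted gluing} of Saloff-Coste and Zheng~\cite{SZ}.

Residual finiteness passes to $G\times H$ and to $G*H$, but not to $G\pv H$, which contains an infinite simple group when both factors are infinite~\cite[\S3]{GM}. A local version does survive. Call a map $\Phi$ from a subset $F$ of a group to another group a \textbf{local embedding} if it is injective and if $\Phi(ff')=\Phi(f)\Phi(f')$ whenever $f$, $f'$ and $ff'$ lie in $F$. A group is \textbf{locally embeddable into finite groups}, or \textbf{LEF}, if each of its finite subsets has a local embedding into a finite group; see~\cite{VG}. Our purpose is to give a simpler proof of the following result, which is Theorem~1.12 in~\cite{GM}.

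\begin{thm}[Gheysens--Monod]\label{thm:main}
For any residually finite groups $G$ and $H$, the group $G\pv H$ is LEF, and hence sofic.
\end{thm}

The finite groups to aim for are $P\pv Q$, where $P$ and $Q$ are finite quotients of $G$ and $H$. The difficulty is that the projection $\ul G\cup\ul H\to\ul P\cup\ul Q$ is not equivariant: a non-trivial element of the kernel of $H\to Q$ gives a point fixed by $G$, whereas its image is $\ul e$, which $P$ moves.

The original proof~\cite[\S8]{GM} deals with this by means of the structure of $G\pv H$. It writes each element as a product $gha$ with $a$ an even finitary permutation, defines a map on each of the three terms, and checks it against the multiplication law for such products. This settles countably infinite factors. Uncountable factors then require embedding results for subgroups, and a finite factor requires another normal form, depending on its $2$-Sylow subgroups.

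We keep the finite models of~\cite{GM}, together with the observation made there that equivariance fails only on the kernels. All the rest is replaced by one remark. \emph{On a transversal through $\ul e$ the projection commutes with each generator, and therefore each generator takes that transversal to another one.} This can be iterated along a word. The resulting proof makes no distinction between finite, countable and uncountable groups, and it quotes no earlier result.

\medskip

Nor does it use that the two actions are regular, or that there are only two of them. Say that a $G$-set is \textbf{residually finite} if any two distinct points are separated by some equivariant map to a finite $G$-set. An example is $G/K$, where $K$ is an intersection of finite index subgroups. We thus obtain the theorem for the more general gluings proposed in~\cite[\S9]{GM}.

\begin{thm}\label{thm:pointed}
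Let $(G_i)_{i\in I}$ be any family of groups and let $X_i$ be a residually finite $G_i$-set with a base point. Glue the sets $X_i$ at their base points and let $G_i$ act trivially outside $X_i$. Then the permutation group generated by these actions is LEF.
\end{thm}

Returning to regular actions, one can also weaken the hypothesis on the factors. This takes a separate short argument, which Theorem~\ref{thm:main} does not need.

\begin{thm}\label{thm:LEF}
The group $G\pv H$ is LEF if and only if $G$ and $H$ are LEF.
\end{thm}

Several earlier ideas are close to ours. Permuting a finite quotient set through a choice of representatives is the device behind Elek's proof~\cite{Elek} that topological full groups of minimal Cantor systems are LEF; see its quantitative form in~\cite[\S3]{BD}. Local embeddings are obtained from locally isomorphic Schreier graphs in~\cite[Lemma~4.2]{B1}, and our proof of Theorem~\ref{thm:LEF} is in that spirit.

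There are also LEF criteria for semidirect products $\Symf(\Omega)\rtimes\Gamma$, where $\Symf$ denotes the finitary permutations. They are due, in increasing generality, to Vershik--Gordon~\cite{VG}, Elek--Szab\'o~\cite{ES}, Bradford~\cite{B2} and Alekseev--Bradford~\cite{AB}. These suggest another route for infinite factors, since $G\pv H$ is then isomorphic to the subgroup $\langle G,tHt\rangle$ of $\Symf(G\sqcup H)\rtimes(G\times H)$, where $t$ exchanges the two neutral elements. That route moves the work to the semidirect product, which we avoid altogether.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Words and transversals}

We write $X=\ul G\cup\ul H$. A \textbf{word} is a formal product $w=s_n\cdots s_1$ of letters, each taken from $G$ or from $H$. It acts on $X$, the letter $s_1$ being applied first, and every element of $G\pv H$ is given by some word. The \textbf{right segments} of $w$ are the words $s_i\cdots s_1$ for $0\leq i\leq n$. We set
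$$D(w)=\left\{r\inv\ul e : r \text{ is a right segment of } w\right\}.$$
This finite set contains $\ul e$. It consists of the points that visit $\ul e$ when $w$ is applied one letter at a time.

Consider epimorphisms $G\to P$ and $H\to Q$ and write $Y=\ul P\cup\ul Q$. They induce a surjection $\pi\colon X\to Y$. Words act on $Y$ as well, each letter acting through its image in $P$ or $Q$. A \textbf{transversal} is a subset of $X$ that $\pi$ maps bijectively onto $Y$.

\begin{lem}\label{lem:T}
If a transversal $T$ contains $D(w)$, then $\pi(wx)=w\pi(x)$ for all $x\in T$.
\end{lem}

\begin{proof}
We argue by induction on the length of $w$, the empty word being trivial. Write $w=w's$ for a letter $s$, say in $G$. We first check that
\begin{equation}\label{eq:letter}
\pi(sx)=s\pi(x)\qquad\text{for all } x\in T.
\end{equation}
For $x\in\ul G$, this holds because $G\to P$ is a homomorphism. For $x\in T\smallsetminus\ul G$, the point $\pi(x)$ lies in $\ul Q$ and differs from $\ul e$, because $\pi$ is injective on $T$ and $\ul e\in T$. Thus $s$ fixes both $x$ and $\pi(x)$, which proves~\eqref{eq:letter}.

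Since $s$ permutes $Y$, it follows from~\eqref{eq:letter} that $sT$ is again a transversal. It contains $sD(w)$, and hence $D(w')$. The induction hypothesis for $w'$ and $sT$ gives $\pi(w'sx)=w'\pi(sx)=w's\pi(x)$ for all $x\in T$.
\end{proof}

\section{The local embedding}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F\se G\pv H$ be finite and choose a word $w_f$ for each $f\in F$. Let $D\se X$ be a finite set which contains
\begin{itemize}
\item the point $\ul e$ and the sets $D(w_f)$ and $D(w_fw_{f'})$ for all $f,f'\in F$;
\item for each pair $f\neq f'$ in $F$, points $x$, $fx$, $f'x$ with $fx\neq f'x$.
\end{itemize}
Residual finiteness provides finite quotients $P$ and $Q$ in which the finite sets $D\cap\ul G$ and $D\cap\ul H$ inject. Both sets contain $\ul e$, so $\pi$ is injective on $D$ and we can extend $D$ to a transversal $T$.

Let $\Phi(f)$ be the permutation of the finite set $Y$ given by $w_f$. By Lemma~\ref{lem:T}, all $f,f'\in F$ and $x\in T$ satisfy
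$$\Phi(f)\,\pi(x)=\pi(fx)\qquad\text{and}\qquad\Phi(f)\Phi(f')\,\pi(x)=\pi(ff'x).$$
If $ff'\in F$, then $\Phi(ff')$ and $\Phi(f)\Phi(f')$ therefore agree on $\pi(T)$, which is all of $Y$. If $f\neq f'$, then the point $x$ chosen for this pair satisfies $\pi(fx)\neq\pi(f'x)$, whence $\Phi(f)\neq\Phi(f')$. Thus $\Phi$ is a local embedding of $F$ into the finite group $P\pv Q$.

For soficity, compose $\Phi$ with the regular representation of $P\pv Q$. The resulting map is exactly multiplicative on $F$, and distinct elements of $F$ give permutations that disagree at every point.
\end{proof}

\section{Generalisations}

We begin with pointed actions, for which only the notation changes.

\begin{proof}[Proof of Theorem~\ref{thm:pointed}]
Let $X$ be the glued set, denote its base point by $\ul e$, and take letters from all the groups $G_i$. Equivariant surjections $X_i\to Y_i$ induce a surjection $\pi\colon X\to Y$, where $Y$ is obtained by gluing the $G_i$-sets $Y_i$ at the images of the base points. The proof of Lemma~\ref{lem:T} remains valid: for a letter $s\in G_i$, the relation~\eqref{eq:letter} holds on $X_i$ by equivariance, and $s$ fixes both $x$ and $\pi(x)$ when $x\in T\smallsetminus X_i$.

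To repeat the proof of Theorem~\ref{thm:main}, we only need to make $Y$ finite and $\pi$ injective on a given finite set $D\ni\ul e$. If $D\cap X_i=\{\ul e\}$, which is the case for all but finitely many $i$, let $Y_i$ be a single point. Otherwise, separate each pair of points of $D\cap X_i$ by an equivariant map to a finite $G_i$-set, and let $Y_i$ be the image of $X_i$ under the product of these maps.
\end{proof}

For LEF factors there is no projection $\pi$. We use instead that a point outside $D(w)$ feels the letters of only one of the two groups.

\begin{proof}[Proof of Theorem~\ref{thm:LEF}]
The condition is necessary because $G$ and $H$ are subgroups of $G\pv H$. Suppose conversely that both are LEF. Given a finite set $F\se G\pv H$, let $W$ consist of the words $w_f$ and $w_fw_{f'}$ as above. It suffices to let the letters occurring in $W$ permute a finite set $Y$ in such a way that two words of $W$ agree on $Y$ exactly when they agree on $X$.

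Let $D\se X$ be a finite set containing $D(w)$ for all $w\in W$ and, for any two words of $W$ that act differently on $X$, a point where they differ. Let $E$ be the finite set of all $rx$, where $x\in D$ and $r$ is a right segment of a word of $W$. For a word $w$, denote by $g_w\in G$ the ordered product of its letters from $G$.

Choose a local embedding, into a finite group $P$, of a finite subset of $G$ containing $E\cap\ul G$, the letters from $G$ occurring in $W$, and the elements $g_r$ for all right segments $r$. If $G$ is finite, take the identity map onto $P=G$. Do the same for $H$, with a finite group $Q$. We denote both maps by $\fhi$ and let each letter $s$ act on $Y=\ul P\cup\ul Q$ as $\fhi(s)$. Local embeddings preserve the neutral element, so we obtain an injection $\fhi\colon E\to Y$.

If $s$ is one of our letters and $x,sx\in E$, then $\fhi(sx)=s\fhi(x)$. Indeed, this is multiplicativity when $s$ and $x$ come from the same group, and otherwise $s$ fixes both $x$ and $\fhi(x)$. Consequently,
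\begin{equation}\label{eq:copy}
\fhi(rx)=r\fhi(x)\qquad\text{for all $x\in D$ and all right segments $r$.}
\end{equation}
In particular, words of $W$ that differ on $X$ also differ on $Y$.

Suppose now that $u,v\in W$ agree on $X$. They agree on $\fhi(D)$ by~\eqref{eq:copy}. Consider a point $y\in Y\smallsetminus\fhi(D)$, say in $\ul P$. Applying~\eqref{eq:copy} to $x=r\inv\ul e$ shows that the point of $Y$ sent to $\ul e$ by $r$ lies in $\fhi(D)$. Hence $y$ never visits $\ul e$ while $u$ or $v$ is applied, and the letters from $H$ have no effect on it:
$$uy=\fhi(g_u)y,\qquad vy=\fhi(g_v)y.$$
For the same reason, $ux=g_ux$ and $vx=g_vx$ for every $x\in\ul G\smallsetminus D$. Such a point $x$ exists: this is clear if $G$ is infinite, and if $G$ is finite we can take $x=y$. Therefore $g_u=g_v$, and so $uy=vy$.
\end{proof}

\section{A question}

The local embeddings above take their values in a symmetric group of degree $|P|+|Q|-1$, whose order is much larger than those of $P$ and $Q$. For a finitely generated LEF group, the least order of a finite group into which the ball of radius $n$ locally embeds is called its \emph{LEF growth}; see~\cite{B1}.

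\begin{question}
For infinite finitely generated LEF groups $G$ and $H$, how does the LEF growth of $G\pv H$ depend on the factors?
\end{question}

Estimates for the groups $\Symf(\Omega)\rtimes\Gamma$ can be found in~\cite[\S3]{B2}.

\end{document}
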